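\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\W}{\dot W^{1,p}(\R^d,w)}
\newcommand{\ox}{\overline x}

\title[Vertical limits of weighted Sobolev functions]{Vertical Limits at Infinity of Weighted Sobolev Functions: a Characterization and Sharp Rates}
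\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $d\ge2$ and $1\le p<\infty$, we determine all weights $w\in\A_p(\R^d)$ such that every function with gradient in $L^p(\R^d,w)$ converges at infinity along almost every vertical line. Apart from a known large scale condition, the only requirement is that $w(B(x,r))\gtrsim r^{p+d-1}$ for small balls centered far out on almost every such line, with a constant that may depend on the line. This closes the gap between the necessary and the sufficient conditions of Eriksson-Bique, Koskela and Nguyen.

More generally, for every $\A_p$-weight we find the optimal almost sure rate of convergence or growth along vertical lines, rays and intermediate families of curves. We also show that the criterion does not extend to doubling weights with a Poincar\'e inequality, although a dual form of it is sufficient without any Muckenhoupt assumption.
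\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

When $1\le p<d$, a function $u$ on $\R^d$ with $|\nabla u|\in L^p(\R^d)$ has a well-defined value $c\in\R$ at infinity. Uspenski\u{\i} \cite{Us} showed that
\begin{equation}\label{eq:radial}
\lim_{t\to\infty}u(t\xi)=c\qquad\text{for a.e. }\xi\in\mathbb S^{d-1}.
\end{equation}
Fefferman \cite{Fe} and, independently, Portnov showed that also
\begin{equation}\label{eq:vertical}
\lim_{t\to\infty}u(\ox,t)=c\qquad\text{for a.e. }\ox\in\R^{d-1}.
\end{equation}
We refer to \cite{EKN} for the history. As there, a finite constant $c$ satisfying \eqref{eq:radial} or \eqref{eq:vertical} is called the \emph{unique almost sure radial limit} or the \emph{unique almost sure vertical limit} of $u$.

Eriksson-Bique, Koskela and Nguyen \cite{EKN} studied for which Muckenhoupt weights $w\in\A_p(\R^d)$ these statements hold for all $u\in\W$. This is the space of Lebesgue representatives of functions $u\in W^{1,1}_{\loc}(\R^d)$ with $|\nabla u|\in L^p(\R^d,w)$. Let $p'$ be the conjugate exponent of $p$, write $\|\cdot\|_{p'}$ for the $\ell^{p'}$-norm of a sequence, and put
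\begin{equation}\label{eq:aR}
a(x,r):=\frac{r}{w(B(x,r))^{1/p}},\qquad
\cR(x,\ell):=\big\|(a(x,2^i\ell))_{i\ge0}\big\|_{p'} .
\end{equation}
By \cite[Theorem 1.8]{EKN}, all $u\in\W$ have a unique almost sure radial limit exactly when $\cR(0,1)<\infty$. (That paper uses annuli in place of balls, which is equivalent by doubling.) We then call $w$ \emph{hyperbolic}, and otherwise \emph{parabolic}. For vertical limits, \cite{EKN} contains the following results.
\begin{itemize}
\item A necessary condition is
\begin{equation}\label{eq:large}
\sup_{t>0}\cR(te_d,1)<\infty,\qquad\text{where }e_d=(0,\dots,0,1).
\end{equation}
\item For $1<p<d$, it is sufficient that the masses of unit cubes are bounded below and that $w\in\A_q$ for some $q$ with $qd\le p+d-1$. For larger $q$ there are counter-examples.
\item There are characterizations for $p=1$ and, when $p<d$, for radial weights and product weights.
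\end{itemize}
The authors point out that a gap remains for general weights. Limits at infinity have since been studied in metric spaces \cite{KN,KKN} and for fractional and Haj{\l}asz spaces \cite{AKM,AV}, but as far as we know this gap has stayed open.

We close it for all $\A_p$-weights, all $1\le p<\infty$ and all $d\ge2$. The characterization follows from a more precise theorem, which gives the optimal rate along rays, vertical lines and the curves in between. Power weights illustrate what such a rate looks like.

\begin{remark}\label{rmk:power}
Let $1<p<d$, let $w(x)=|x|^\alpha$ with $p-d<\alpha<d(p-1)$, and let $0\le\beta\le1$. By Theorem \ref{thm:rate} below, a function $u\in\W$ with radial limit $c$ satisfies
\[
u(t^\beta y,t)-c=o\big(t^{-(\alpha+\beta(d-p))/p}\big)\qquad\text{for a.e. }y\in\R^{d-1},
\]
and this rate is best possible. Thus all $u$ converge along almost all of these curves if and only if $\alpha\ge\beta(p-d)$. The case $\beta=0$ is the threshold $\alpha\ge0$ for vertical limits in \cite{EKN}. For rays and power weights, see the earlier work of Mizuta \cite{Mi}.
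\end{remark}

\subsection{Vertical limits}

A bump of height one on $B(x,r)$ has energy about $r^{-p}w(B(x,r))$, and it affects a set of vertical lines of measure about $r^{d-1}$. Our main theorem says that, given \eqref{eq:large}, the ratio of these two numbers decides the question.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $1\le p<\infty$ and $w\in\A_p(\R^d)$. The three statements below are equivalent.
\begin{enumerate}
\item All functions in $\W$ have a unique almost sure vertical limit.
\item Each $u\in\W$ satisfies $\limsup_{t\to\infty}|u(\ox,t)|<\infty$ for a.e.\ $\ox\in\R^{d-1}$.
\item Condition \eqref{eq:large} holds, and for a.e.\ $\ox\in\R^{d-1}$
\begin{equation}\label{eq:small}
\liminf_{t\to\infty}\ \inf_{0<r\le1}\frac{w(B((\ox,t),r))}{r^{p+d-1}}>0 .
\end{equation}
\end{enumerate}
More precisely, let $Z_w=\R^{d-1}$ if \eqref{eq:large} fails, and otherwise let $Z_w$ be the set where \eqref{eq:small} fails. Then, for each $u\in\W$ and a.e.\ $\ox\notin Z_w$, the values $u(\ox,t)$ tend to the almost sure radial limit of $u$. On the other hand, some $u\in\W$ satisfies $\limsup_{t\to\infty}u(\ox,t)=\infty$ for every $\ox\in Z_w$.
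\end{theorem}

The set $Z_w$ is always a $G_\delta$-set, and for $1<p<d$ every $G_\delta$-set occurs; see Example \ref{ex:Gdelta}. Taking it dense and null, we see that vertical limits may exist even though \eqref{eq:small} fails on a residual set of lines. In particular, no locally uniform version of \eqref{eq:small} is necessary.

The main difficulty is sufficiency at the exact exponent $p+d-1$. The usual chaining argument, based on doubling and a weighted Poincar\'e inequality, loses a little in this exponent. The loss is real: Example \ref{ex:PI} gives, for every $p>1$, a doubling weight with a $1$-Poincar\'e inequality that satisfies (3) but not (2). For the class $\A_q$ with $qd=p+d-1$ the loss can be absorbed by the self-improvement of the $\A_q$-condition, but \eqref{eq:small} leaves no such room.

\subsection{Rates}

Let $\psi:[1,\infty)\to(0,\infty)$ be $1$-Lipschitz with $\psi(1)\le1$, so that $\psi(t)\le t$. We consider the curves
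\begin{equation}\label{eq:curves}
\gamma_y(t):=(\psi(t)y,t),\qquad t\ge1,\quad y\in\R^{d-1}.
\end{equation}
They are vertical lines if $\psi\equiv1$, and rays if $\psi(t)=t$. Small scales are measured by
\[
\cS(x,\ell):=\sup_{0<\delta\le1}\delta^{\frac{d-1}{p}}a(x,\delta\ell).
\]
If $w$ is hyperbolic, let $c_u$ be the almost sure radial limit of $u$, and set
\[
\cV(x,\ell):=\cS(x,\ell)+\cR(x,\ell).
\]
If $w$ is parabolic, let $c_u=0$, and set
\[
\cV(x,\ell):=\cS(x,\ell)+\big\|(a(x,2^i\ell))_{i\ge0,\,2^i\ell\le|x|}\big\|_{p'}
+\big\|(a(0,2^i))_{i\ge0,\,2^i\le|x|}\big\|_{p'} .
\]
These quantities may be infinite, and a quotient with infinite denominator is read as zero.

\begin{theorem}\label{thm:rate}
Let $d\ge2$, $1\le p<\infty$ and $w\in\A_p(\R^d)$. Put $V(y,t):=\cV(\gamma_y(t),\psi(t))$.
\begin{enumerate}
\item Each $u\in\W$ satisfies
\[
\lim_{t\to\infty}\frac{u(\gamma_y(t))-c_u}{V(y,t)}=0\qquad\text{for a.e. }y\in\R^{d-1}.
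\]
\item For any function $\varphi:[1,\infty)\to(0,\infty)$ there is a non-negative $u\in\W$ with $c_u=0$ such that, for every $y\in\R^{d-1}$,
\[
\limsup_{t\to\infty}\frac{V(y,t)}{\varphi(t)}=\infty
\quad\Longrightarrow\quad
\limsup_{t\to\infty}\frac{u(\gamma_y(t))}{\varphi(t)}=\infty .
\]
\end{enumerate}
\end{theorem}

Hence all $u\in\W$ satisfy $u(\gamma_y(t))-c_u=o(\varphi(t))$ for a.e.\ $y$ if and only if $V(y,t)=O(\varphi(t))$ for a.e.\ $y$. With $\psi(t)=t$, this gives the optimal rate in the radial limit theorem of \cite{EKN}.

In the hyperbolic case, part (1) comes from a maximal inequality that needs no Muckenhoupt condition. Define $\cR^*$ and $\cS^*$ like $\cR$ and $\cS$, with $a$ replaced by
\[
a^*(x,r):=r^{1-d}\|w^{-1/p}\|_{L^{p'}(B(x,r))}.
\]
For $w\in\A_p$ the functions $a$ and $a^*$ are comparable. Write $H_T:=\R^{d-1}\times[T,\infty)$.

\begin{theorem}\label{thm:max}
Let $d\ge2$ and $1\le p<\infty$, and let $w$ be any weight with $\cR^*(0,1)<\infty$. For each $u\in\W$ there is $c_u\in\R$ such that, for all $N,T\ge1$,
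\begin{multline*}
\int_{|y|\le N}\sup_{t\ge T}\left(\frac{|u(\gamma_y(t))-c_u|}{(\cS^*+\cR^*)(\gamma_y(t),\psi(t))}\right)^pdy\\
\le C(d,p)\,N^{d-1}\int_{H_{T/2}}|\nabla u|^pw\,dx .
\end{multline*}
In particular, $u$ tends to $c_u$ along almost every curve $\gamma_y$ on which the denominator is bounded for large $t$.
\end{theorem}

Outside the class $\A_p$ this is only a sufficient condition, and we do not claim a characterization there.

The key step is Proposition \ref{prop:key}. Its proof uses the coarea formula and the relative isoperimetric inequality, in the manner of the boxing inequality \cite{Gu} and the trace theorem of Meyers and Ziemer \cite{MZ}. Related inequalities with a fractional maximal function and an $L^1$-norm of the gradient are due to Franchi, P\'erez and Wheeden \cite{FPW}; see also \cite{BMOPR}, and \cite{MPW}, where a similar dyadic decomposition of level sets is used. The additional ingredient here is an absorption argument for $p>1$, which allows the maximal function of the dual weight to be unbounded. This is what lets us treat each line separately.

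\subsection{Special classes of weights}

In the classes treated in \cite{EKN}, condition \eqref{eq:small} follows from \eqref{eq:large}. This gives a common form of those results, now for every $p$.

\begin{corollary}\label{cor:special}
Let $d\ge2$, $1\le p<\infty$ and $w\in\A_p(\R^d)$. Assume one of the following:
\begin{enumerate}
\item $w\in\A_q(\R^d)$ for some $q\ge1$ with $qd\le p+d-1$;
\item $w(\ox,t)=w_1(\ox)w_2(t)$ with $w_1\in\A_p(\R^{d-1})$ and $w_2\in\A_p(\R)$;
\item $w$ is radial.
\end{enumerate}
Then all functions in $\W$ have a unique almost sure vertical limit if and only if \eqref{eq:large} holds.
\end{corollary}

Section \ref{sec:prelim} contains the background and the key local inequality. Theorem \ref{thm:max} and the first part of Theorem \ref{thm:rate} are proved in Section \ref{sec:upper}. Section \ref{sec:examples} proves the second part and constructs the two examples. Theorem \ref{thm:main} and Corollary \ref{cor:special} are deduced in Section \ref{sec:vertical}.

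\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Cubes and weights}

We always assume that $d\ge2$ and $1\le p<\infty$. Constants implicit in $\lesssim$ and $\approx$ depend on $d$, on $p$, on any parameters shown as subscripts, and on the Muckenhoupt constant of $w$ when a Muckenhoupt condition is assumed. Balls are open. Cubes have sides parallel to the axes, $\ell(Q)$ is the edge length of $Q$, and $\lambda Q$ is the concentric cube with edge length $\lambda\ell(Q)$. Except in Example \ref{ex:PI}, cubes have the form $z+[0,\ell)^d$. The dyadic subcubes of $Q_0$, including $Q_0$ itself, form the family $\cD(Q_0)$. Averages $u_E=\fint_Eu\,dx$ are always taken with respect to \emph{Lebesgue measure}. Integrals of suprema may be read as upper integrals.

A weight is a function $w\in L^1_{\loc}(\R^d)$ with $w>0$ a.e., and $w(E)=\int_Ew\,dx$. Our standing assumption is that $w^{-1/p}\in L^{p'}_{\loc}(\R^d)$. It holds in all the theorems above. A weight belongs to $\A_p(\R^d)$ if
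\[
w(B)^{1/p}\|w^{-1/p}\|_{L^{p'}(B)}\le C|B|
\]
for all balls $B$. By H\"older's inequality the left-hand side is at least $|B|$. Hence
\begin{equation}\label{eq:star}
a\approx a^*,\qquad\cR\approx\cR^*,\qquad\cS\approx\cS^*\qquad\text{if }w\in\A_p(\R^d).
\end{equation}
If $w\in\A_q(\R^n)$, where $n\ge1$, then
\begin{equation}\label{eq:lowermass}
w(B(x,r))\gtrsim_q(r/R)^{qn}\,w(B(x,R))\qquad\text{for }0<r\le R;
\end{equation}
see \cite[Section 15.5]{HKM}. In particular, a weight $w\in\A_p(\R^d)$ is doubling, and so
\begin{equation}\label{eq:shift}
\cR(x,1)\approx_L\cR(x',1)\qquad\text{whenever }|x-x'|\le L.
\end{equation}
For $p>1$ we write $\sigma=w^{-1/(p-1)}$. Directly from the definitions,
\begin{equation}\label{eq:S}
\cS(x,1)^{-p}=\inf_{0<r\le1}\frac{w(B(x,r))}{r^{p+d-1}},\qquad
\cS^*(x,1)^{p'}=\sup_{0<r\le1}\frac{\sigma(B(x,r))}{r^{d-1}},
\end{equation}
where the first identity also holds for $p=1$.

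\subsection{Sobolev spaces}

Each $u\in\W$ is defined pointwise by $u(x)=\limsup_{r\to0}u_{B(x,r)}$. The definition in \cite{EKN} also asks that $u\in L^p_{\loc}(\R^d,w)$. For $w\in\A_p$ this is automatic. Indeed, on a ball $B$ the function $|u-u_B|$ is dominated by the Riesz potential of $|\nabla u|1_B$, and this potential is a bounded operator on $L^p(B,w)$.

We need four classical unweighted facts about a function $f\in W^{1,1}_{\loc}(\R^d)$; see \cite[Theorems 3.40, 3.44 and 3.78]{AFP}. First, $\cH^{d-1}$-almost every $x$ is a \emph{Lebesgue point} of the Lebesgue representative of $f$. This means that $f(x)$ is finite and $\fint_{B(x,r)}|f-f(x)|\,dz\to0$ as $r\to0$. Second, for every ball or cube $E$,
\begin{equation}\label{eq:poincare}
\fint_E|f-f_E|\,dx\lesssim(\operatorname{diam}E)^{1-d}\int_E|\nabla f|\,dx .
\end{equation}
Third, the set $\{f>s\}$ has locally finite perimeter for a.e.\ $s$, and its perimeter measure $\nu_s$ satisfies the coarea formula
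\begin{equation}\label{eq:coarea}
\int_{\R}\int\Phi\,d\nu_s\,ds=\int\Phi\,|\nabla f|\,dx
\end{equation}
for all Borel functions $\Phi\ge0$. Fourth, for such $s$ and every cube $Q$,
\begin{equation}\label{eq:iso}
\min\big\{|Q\cap\{f>s\}|,\,|Q\setminus\{f>s\}|\big\}\lesssim\ell(Q)\,\nu_s(Q).
\end{equation}

\subsection{Maximal functions}

Given a cube $Q_0$, define for $Q\in\cD(Q_0)$ and $x\in Q_0$
\[
b(Q):=\ell(Q)^{-\frac{d-1}{p'}}\|w^{-1/p}\|_{L^{p'}(Q)},\qquad
b_{Q_0}(x):=\sup_{x\in Q\in\cD(Q_0)}b(Q).
\]
Then $0<b(Q)<\infty$. For $p>1$, the function $b_{Q_0}^{p'}$ is the dyadic fractional maximal function of order one of $\sigma$.

\begin{proposition}\label{prop:key}
Let $u\in\W$ and let $Q_0$ be a cube. There are numbers $h_Q\ge0$, $Q\in\cD(Q_0)$, such that
\begin{equation}\label{eq:key-sum}
\sum_Qh_Q\,\ell(Q)^{d-1}\le C(d,p)\int_{Q_0}|\nabla u|^pw\,dx
\end{equation}
and, at every Lebesgue point $x\in Q_0$ of $u$,
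\begin{equation}\label{eq:key-point}
\left(\frac{|u(x)-u_{Q_0}|}{b_{Q_0}(x)}\right)^p\le\sum_{Q\ni x}h_Q .
\end{equation}
\end{proposition}

\begin{proof}
Write $I=\|\nabla u\|_{L^p(Q_0,w)}$ and $\theta=2^{-d-1}$, and set
\[
s_0=\theta^{-1}\fint_{Q_0}|u-u_{Q_0}|\,dx,\qquad f=(|u-u_{Q_0}|-s_0)_+ .
\]
Then $|\nabla f|\le|\nabla u|$ a.e., and $|Q_0\cap\{f>0\}|\le\theta|Q_0|$ by Chebyshev's inequality. By \eqref{eq:poincare} and H\"older's inequality,
\begin{equation}\label{eq:top}
(s_0/b(Q_0))^p\,\ell(Q_0)^{d-1}\lesssim I^p .
\end{equation}

\emph{Step 1: the coefficients.} For $s>0$, let $\cQ_s$ consist of the maximal cubes $Q\in\cD(Q_0)$ with $|Q\cap\{f>s\}|>\theta|Q|$. These cubes are pairwise disjoint and different from $Q_0$. Comparison with the parent gives $|Q\cap\{f>s\}|\le2^d\theta|Q|=|Q|/2$. Hence \eqref{eq:iso} shows that, for a.e.\ $s>0$,
\begin{equation}\label{eq:box}
\ell(Q)^{d-1}\lesssim\nu_s(Q)\qquad\text{for all }Q\in\cQ_s .
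\end{equation}
For fixed $Q$, the set $J_Q=\{s>0:Q\in\cQ_s\}$ is a bounded, possibly empty, interval. Define
\[
\beta_Q=\max\{b(Q'):Q\subset Q'\in\cD(Q_0)\},\qquad
\kappa_Q=\beta_Q^{-p}\int_{J_Q}ps^{p-1}\,ds .
\]

Let $x\in Q_0$ be a Lebesgue point of $u$, and hence of $f$. If $0<s<f(x)$, then $\{f>s\}$ has density one at $x$. So $x$ lies in some $Q\in\cQ_s$, and $\beta_Q\le b_{Q_0}(x)$. Integrating in $s$ gives
\[
(f(x)/b_{Q_0}(x))^p\le\sum_{Q\ni x}\kappa_Q .
\]
Since $|u-u_{Q_0}|\le s_0+f$, inequality \eqref{eq:key-point} holds with $h_{Q_0}=(2s_0/b(Q_0))^p$ and $h_Q=2^p\kappa_Q$ for $Q\ne Q_0$.

Let $\cD_n$ be the finite family of cubes in $\cD(Q_0)$ with edge length at least $2^{-n}\ell(Q_0)$, and put
\[
K=\sum_{Q\in\cD_n}\kappa_Q\,\ell(Q)^{d-1}<\infty .
\]
In view of \eqref{eq:top}, it remains to prove that $K\lesssim I^p$ uniformly in $n$. By \eqref{eq:box},
\begin{equation}\label{eq:K}
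K\lesssim\int_0^\infty\sum_{Q\in\cQ_s\cap\cD_n}s^{p-1}\beta_Q^{-p}\,\nu_s(Q)\,ds .
\end{equation}
If $p=1$, then $\beta_Q^{-1}=\operatorname{ess\,inf}_{Q_0}w$ for every $Q$, and \eqref{eq:coarea} gives $K\lesssim I$.

\emph{Step 2: absorption.} Let $p>1$. Using $p+p'=pp'$, define
\[
\Phi=\sum_{Q\in\cD_n}\kappa_Q\beta_Q^{-p'}1_Q
=\int_0^\infty p\tau^{p-1}\sum_{Q\in\cQ_\tau\cap\cD_n}\beta_Q^{-pp'}1_Q\,d\tau .
\]
Since $\sigma(Q)=b(Q)^{p'}\ell(Q)^{d-1}\le\beta_Q^{p'}\ell(Q)^{d-1}$, we have $\int\Phi\,\sigma\,dx\le K$.

Let $Q\in\cQ_s\cap\cD_n$. For every $\tau\in(0,s)$, the cube $Q$ is contained in some $Q'\in\cQ_\tau$. Then $Q'\in\cD_n$ and $\beta_{Q'}\le\beta_Q$. Therefore $\Phi\ge s^p\beta_Q^{-pp'}$ at every point of $Q$, that is,
\[
s^{p-1}\beta_Q^{-p}\le\Phi^{1/p'}\qquad\text{everywhere on }Q .
\]
Insert this in \eqref{eq:K}. The cubes in $\cQ_s$ are disjoint, so \eqref{eq:coarea} and H\"older's inequality yield
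\begin{align*}
K&\lesssim\int_0^\infty\int_{Q_0}\Phi^{1/p'}\,d\nu_s\,ds
\le\int_{Q_0}\Phi^{1/p'}|\nabla f|\,dx\\
&\le\Big(\int\Phi\,\sigma\,dx\Big)^{1/p'}I\le K^{1/p'}I .
\end{align*}
As $K$ is finite, $K\lesssim I^p$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

Fix $\psi$ as in \eqref{eq:curves}. We first tile $H_1$ by cubes whose size at height $t$ is comparable to $\psi(t)$. Let $t_0=1$, $\ell_k=\psi(t_k)/(2\sqrt d)$ and $t_{k+1}=t_k+\ell_k$. Since $\psi$ is positive and continuous, $t_k\to\infty$. Since $\psi$ is $1$-Lipschitz and $\psi(t_k)\le t_k$,
\begin{equation}\label{eq:tiles}
\sqrt d\,\ell_k\le\psi(t)\le3\sqrt d\,\ell_k\quad\text{and}\quad t_k\ge t/2
\qquad\text{for }t\in[t_k,t_{k+1}).
\end{equation}
Partition each slab $\Sigma_k=\R^{d-1}\times[t_k,t_{k+1})$ into cubes of edge length $\ell_k$, which we call \emph{tiles}. For $x\in H_1$, let $Q(x)$ be the tile containing $x$. We estimate $u_{Q(x)}-c_u$ and $u(x)-u_{Q(x)}$ in turn.

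\subsection{Rough averages}

This subsection is a standard chaining argument; compare \cite[Lemma 5.3]{EKN}.

\begin{lemma}\label{lem:chain}
Let $E_0\subset E_1\subset\cdots$ be a finite or infinite sequence of balls or cubes with union $E$. Suppose that $E_i\subset B(x,2^i\ell)$ and $|E_i|\gtrsim(2^i\ell)^d$. Then every measurable $g\ge0$ satisfies
\begin{equation}\label{eq:chain1}
\sum_i(2^i\ell)^{1-d}\int_{E_i}g\,dz\le2\,\big\|(a^*(x,2^i\ell))_i\big\|_{p'}\|g\|_{L^p(E,w)} .
\end{equation}
Moreover, for $u\in W^{1,1}_{\loc}(\R^d)$ and $i\ge1$,
\begin{equation}\label{eq:chain2}
|u_{E_{i-1}}-u_{E_i}|\lesssim(2^i\ell)^{1-d}\int_{E_i}|\nabla u|\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Put $F_0=E_0$ and $F_j=E_j\setminus E_{j-1}$. Since $\sum_{i\ge j}2^{i(1-d)}\le2\cdot2^{j(1-d)}$, the left-hand side of \eqref{eq:chain1} is at most
\[
2\sum_j(2^j\ell)^{1-d}\int_{F_j}g\,dz\le2\sum_ja^*(x,2^j\ell)\|g\|_{L^p(F_j,w)} .
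\]
H\"older's inequality for sums gives \eqref{eq:chain1}. Estimate \eqref{eq:chain2} follows from \eqref{eq:poincare}, because $|E_{i-1}|\approx|E_i|$.
\end{proof}

From now on $B_i=B(0,2^i)$. Suppose that $\cR^*(0,1)<\infty$ and $u\in\W$. Lemma \ref{lem:chain} with $E_i=B_i$, together with \eqref{eq:poincare}, shows that $c_u:=\lim_iu_{B_i}$ exists and
\begin{equation}\label{eq:c}
\fint_{B_m}|u-c_u|\,dx\lesssim\sum_{i\ge m}2^{i(1-d)}\int_{B_i}|\nabla u|\,dx\longrightarrow0
\qquad\text{as }m\to\infty .
\end{equation}
For $w\in\A_p$ this agrees with the earlier meaning of $c_u$, since by \cite[Proposition 1.5]{EKN} the averages over $B_m\setminus B_{m-1}$ tend to the almost sure radial limit.

\begin{lemma}\label{lem:rough}
Let $u\in\W$ and $x=(\ox,t)\in H_1$.
\begin{enumerate}
\item If $\cR^*(0,1)<\infty$, then $|u_{Q(x)}-c_u|\lesssim\cR^*(x,\psi(t))\,\|\nabla u\|_{L^p(H_{t/2},w)}$.
\item If $w\in\A_p(\R^d)$ is parabolic, then $u_{Q(x)}/\cV(x,\psi(t))\to0$ as $t\to\infty$, uniformly in $\ox$.
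\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell=\psi(t)$ and $Q(x)=z+[0,\ell_k)^d$, and let $E_i=z+[0,2^i\ell_k)^d$. By \eqref{eq:tiles}, these cubes lie in $H_{t/2}$ and satisfy the assumptions of Lemma \ref{lem:chain}.

(1) For large $i$, the cube $E_i$ lies in a ball $B_m$ of comparable measure. Hence $u_{E_i}\to c_u$ by \eqref{eq:c}. Now sum \eqref{eq:chain2} over $i$ and apply \eqref{eq:chain1}.

(2) Note that $\max\{1,\ell\}\le t\le|x|$. Let $m,n\ge0$ be the largest integers with $2^m\ell\le|x|$ and $2^n\le|x|$. Lemma \ref{lem:chain} and \eqref{eq:star} give
\[
|u_{Q(x)}-u_{E_m}|\lesssim\cV(x,\ell)\,\|\nabla u\|_{L^p(H_{t/2},w)},
\]
and the last factor tends to zero as $t\to\infty$.

Put $\Lambda_n=\|(a(0,2^i))_{0\le i\le n}\|_{p'}$. Then $\Lambda_n\le\cV(x,\ell)$, and $\Lambda_n\to\infty$ by parabolicity. Also $\Lambda_{n+2}\le7\Lambda_n$, because $a(0,2r)\le2a(0,r)$. The cube $E_m$ lies in $B_{n+2}$ and has comparable measure. Fix $j$, and apply \eqref{eq:poincare}, \eqref{eq:chain2} and then \eqref{eq:chain1} with $g=|\nabla u|1_{\R^d\setminus B_j}$ to the balls $B_i$. We get
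\begin{align*}
|u_{E_m}|&\lesssim|u_{B_0}|+\sum_{i=0}^{n+2}2^{i(1-d)}\int_{B_i}|\nabla u|\,dz\\
&\lesssim|u_{B_0}|+\int_{B_j}|\nabla u|\,dz+\Lambda_n\|\nabla u\|_{L^p(\R^d\setminus B_j,w)} .
\end{align*}
Divide by $\Lambda_n$, and let first $t\to\infty$ and then $j\to\infty$.
\end{proof}

\subsection{Pointwise limits}

\begin{lemma}\label{lem:point}
Let $u\in\W$ and $N,T\ge1$. Then
\[
\int_{|y|\le N}\sup_{t\ge T}\left(\frac{|u(\gamma_y(t))-u_{Q(\gamma_y(t))}|}{\cS^*(\gamma_y(t),\psi(t))}\right)^pdy
\lesssim N^{d-1}\int_{H_{T/2}}|\nabla u|^pw\,dx .
\]
\end{lemma}

\begin{proof}
For $|y|,|y'|\le N$ and $t,t'\in[t_k,t_{k+1})$ we have
\begin{align*}
\ell_k|y-y'|\le\psi(t)|y-y'|&\le|\psi(t)y-\psi(t')y'|+N|t-t'|\\
&\le2N|\gamma_y(t)-\gamma_{y'}(t')| .
\end{align*}
Thus the map $\gamma_y(t)\mapsto y$ is $2N/\ell_k$-Lipschitz on the part of $\Sigma_k$ covered by these curves. In particular, it sends $\cH^{d-1}$-null sets to null sets. So, for a.e.\ $y$, all points of $\gamma_y$ are Lebesgue points of $u$. Also, if $Q\subset\Sigma_k$ is a cube, then the closure $Y_Q$ of $\{y:|y|\le N,\ \gamma_y\text{ meets }Q\}$ satisfies
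\begin{equation}\label{eq:shadow}
\ell_k^{d-1}|Y_Q|\lesssim N^{d-1}\ell(Q)^{d-1}.
\end{equation}

Let $x=(\ox,t)\in\Sigma_k$, and let $Q$ be a dyadic subcube of $Q(x)$ that contains $x$. With $r=\sqrt d\,\ell(Q)$ we have $Q\subset B(x,r)$ and $r\le\psi(t)$. Hence
\[
b(Q)\lesssim r^{\frac{d-1}{p}}a^*(x,r)\le\psi(t)^{\frac{d-1}{p}}\cS^*(x,\psi(t)),
\]
and so $b_{Q(x)}(x)^p\lesssim\ell_k^{d-1}\cS^*(x,\psi(t))^p$.

Now apply Proposition \ref{prop:key} in every tile. By \eqref{eq:key-point} and \eqref{eq:tiles}, for a.e.\ $y$ with $|y|\le N$ the supremum in the lemma is at most a constant times
\[
\sum_{k:\,t_k\ge T/2}\ell_k^{d-1}\sum_{Q\subset\Sigma_k}h_Q1_{Y_Q}(y).
\]
Here the inner sum runs over the dyadic subcubes of the tiles in $\Sigma_k$. Integrate in $y$, and use \eqref{eq:shadow}, \eqref{eq:key-sum} and the disjointness of the tiles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
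The inequality follows from Lemma \ref{lem:point} and Lemma \ref{lem:rough}(1). Its right-hand side tends to zero as $T\to\infty$. Hence, for a.e.\ $y$, the quotient in the theorem tends to zero as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(1)]
For hyperbolic $w$, combine the previous proof with \eqref{eq:star}. Let $w$ be parabolic. Letting $T\to\infty$ in Lemma \ref{lem:point} and using $\cS^*\lesssim\cV$, we see that
\[
\frac{u(\gamma_y(t))-u_{Q(\gamma_y(t))}}{V(y,t)}\to0\qquad\text{for a.e. }y .
\]
Lemma \ref{lem:rough}(2) completes the proof.
\end{proof}

\section{Counter-examples}\label{sec:examples}

\subsection{Optimality of the rate}

We use bump functions and sums of cut-offs over dyadic annuli, as in \cite[Sections 3--5]{EKN}. A covering argument will decide where to place them.

Let $w\in\A_p(\R^d)$. By a \emph{test function} we mean a non-negative Lipschitz function that has compact support if $w$ is hyperbolic, and vanishes on $B(0,1/4)$ if $w$ is parabolic.

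\begin{lemma}\label{lem:test}
Let $w\in\A_p(\R^d)$, $|x|\ge\max\{1,\ell\}$ and $0<\lambda<\cV(x,\ell)$. There are $\delta\in(0,1]$ and a test function $f$ such that
\[
f\ge1\text{ on }B(x,\delta\ell/4)\qquad\text{and}\qquad
\|\nabla f\|_{L^p(\R^d,w)}^p\le12^p\,\delta^{d-1}\lambda^{-p}.
\]
\end{lemma}

\begin{proof}
Let $\eta_{z,r}=\min\{1,(2-4|\cdot-z|/r)_+\}$. This function equals $1$ on $B(z,r/4)$, vanishes outside $B(z,r/2)$, and satisfies $\|\nabla\eta_{z,r}\|_{L^p(\R^d,w)}\le4/a(z,r)$. Note that $\eta_{x,r}$ vanishes on $B(0,1/4)$ when $r\le|x|$.

One of the terms in the definition of $\cV(x,\ell)$ exceeds $\lambda/3$. If it is $\cS(x,\ell)$, choose $\delta$ with $\delta^{(d-1)/p}a(x,\delta\ell)>\lambda/3$ and take $f=\eta_{x,\delta\ell}$.

Otherwise the term has the form $\|(a_i)_i\|_{p'}$. If $a_i=a(x,2^i\ell)$, put $\eta_i=\eta_{x,2^i\ell}$. If $w$ is parabolic and $a_i=a(0,2^i)$ with $2^i\le|x|$, put $\eta_i=1-\eta_{0,2^i}$. In each case the $\eta_i$ are test functions equal to $1$ on $B(x,\ell/4)$. Their gradients are supported in essentially disjoint annuli and have norms at most $4/a_i$. By duality there are finitely many $\xi_i\ge0$ with $\sum_i\xi_i^p\le1$ and $\sum_i\xi_ia_i>\lambda/3$. Take $\delta=1$ and $f=\frac3\lambda\sum_i\xi_ia_i\eta_i$.
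\end{proof}

\begin{lemma}\label{lem:sup}
Let $w\in\A_p(\R^d)$, and let $f_1,f_2,\dots$ be test functions with $\sum_j\|\nabla f_j\|^p_{L^p(\R^d,w)}<\infty$. There is $u\in\W$ with $c_u=0$ such that $u\ge f_j$ everywhere, for all $j$.
\end{lemma}

\begin{proof}
Put $u_n=\max_{j\le n}f_j$ and $g=(\sum_j|\nabla f_j|^p)^{1/p}$. Then $|\nabla u_n|\le g$ a.e., and $g\in L^p(\R^d,w)\subset L^1_{\loc}(\R^d)$.

If $w$ is parabolic, then $u_n=0$ on $B(0,1/4)$, so $(u_n)$ is bounded in $L^1(B_m)$ for each $m$ by \eqref{eq:poincare}. If $w$ is hyperbolic, then $u_n$ has compact support. Thus $c_{u_n}=0$, and \eqref{eq:c} gives
\begin{equation}\label{eq:tail}
(u_n)_{B_m}\lesssim\sum_{i\ge m}2^{i(1-d)}\int_{B_i}g\,dx .
\end{equation}
By \eqref{eq:chain1}, the right-hand side is the tail of a convergent series.

In both cases the increasing sequence $(u_n)$ converges in $L^1_{\loc}(\R^d)$ to a function $u$. For $\phi\in C_c^\infty(\R^d)$ and $1\le i\le d$ we get $|\int u\,\partial_i\phi\,dx|\le\int g|\phi|\,dx$. Hence $u\in W^{1,1}_{\loc}(\R^d)$ and $|\partial_iu|\le g$ a.e. The Lebesgue representative of $u$ dominates each continuous function $f_j$ everywhere. In the hyperbolic case \eqref{eq:tail} passes to the limit and shows that $c_u=0$.
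\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(2)]
Let $Z$ be the set of those $y$ for which $\limsup_{t\to\infty}V(y,t)/\varphi(t)=\infty$. If $Z$ is empty, take $u=0$.

Fix an integer $k\ge1$. For each $y\in Z$ with $|y|\le k$, choose $\tau_y\ge k$ with $V(y,\tau_y)>2^k\varphi(\tau_y)$. Apply Lemma \ref{lem:test} with $x=\gamma_y(\tau_y)$, $\ell=\psi(\tau_y)$ and $\lambda=2^k\varphi(\tau_y)$, and multiply the resulting function by $k\varphi(\tau_y)$. Since $|\gamma_{y'}(\tau_y)-\gamma_y(\tau_y)|=\ell|y'-y|$, we obtain $\delta_y\in(0,1]$ and a test function $f_y$ such that
\begin{equation}\label{eq:peak}
f_y(\gamma_{y'}(\tau_y))\ge k\varphi(\tau_y)\qquad\text{whenever }|y'-y|<\delta_y/4,
\end{equation}
and $\|\nabla f_y\|^p_{L^p(\R^d,w)}\lesssim k^p2^{-kp}\delta_y^{d-1}$.

By the $5r$-covering lemma, there is a countable set $Y_k$ of such points $y$ for which the balls $B(y,\delta_y/20)\subset\R^{d-1}$ are disjoint and the balls $B(y,\delta_y/4)$ cover $Z\cap\{|y|\le k\}$. Comparing volumes gives $\sum_{y\in Y_k}\delta_y^{d-1}\lesssim k^{d-1}$. Hence
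\[
\sum_{y\in Y_k}\|\nabla f_y\|^p_{L^p(\R^d,w)}\lesssim k^{p+d-1}2^{-kp}.
\]
This is summable in $k$. Let $u$ be given by Lemma \ref{lem:sup}, applied to the functions selected for all $k$. If $y'\in Z$ and $k\ge|y'|$, then \eqref{eq:peak} provides $t\ge k$ with $u(\gamma_{y'}(t))\ge k\varphi(t)$.
\end{proof}

\subsection{Two weights}

The function $\cS(\cdot,1)$ is lower semicontinuous. By \eqref{eq:S}, the set where \eqref{eq:small} fails equals $\bigcap_k\bigcup_{t>k}\{\ox:\cS((\ox,t),1)>k\}$. Thus $Z_w$ is a $G_\delta$-set. Our first example shows that nothing more can be said. Like \cite[Example 4.7]{EKN}, it uses isolated zeros that escape to infinity.

\begin{example}\label{ex:Gdelta}
Let $1<p<d$ and let $G\subset\R^{d-1}$ be a $G_\delta$-set. There is $w\in\A_p(\R^d)$ such that $w(B(x,r))\approx r^d$ for all $x$ and all $r\ge1$, and $Z_w=G$.
\end{example}

\begin{proof}
If $G$ is empty, take $w=1$. Otherwise write $G=\bigcap_{k\ge1}U_k$ with decreasing open sets $U_k$. For each $k$, choose countably many balls $B(\overline z,\rho)\subset U_k$ with $\rho\le1$ such that the smaller balls $B(\overline z,\rho/k^2)$ cover $U_k$. List all the resulting triples as $(\overline z_j,\rho_j,k_j)$, $j\ge1$. Put $z_j=(\overline z_j,4j)$ and
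\[
\sigma_j(x)=\max\Big\{1,\ \min\big\{k_j|x-z_j|^{-1},\ \rho_j^{1/2}|x-z_j|^{-3/2}\big\}\Big\}.
\]
Let $\sigma=\sup_j\sigma_j$ and $w=\sigma^{1-p}$.

The weights $|x|^{-1}$ and $|x|^{-3/2}$ belong to $\A_1(\R^d)$. This class is closed under maxima and minima of two weights, with controlled constants. Hence the $\sigma_j$ belong to $\A_1$ uniformly. We have $\sigma_j=1$ outside $B(z_j,1)$, so on any ball of radius at most one, $\sigma$ coincides with a single $\sigma_j$. Since $\sigma_j(B(z_j,1))\lesssim1$, balls $B$ of radius at least one satisfy $\sigma(B)\approx|B|$. As $\sigma\ge1$, it follows that $\sigma\in\A_1$. Therefore $w\in\A_p$ and $w(B(x,r))\approx r^d$ for $r\ge1$. In particular \eqref{eq:large} holds, because $p<d$. By \eqref{eq:star} and \eqref{eq:S}, $Z_w$ is the set where
\[
\limsup_{t\to\infty}\sup_{0<r\le1}r^{1-d}\sigma(B((\ox,t),r))=\infty .
\]

Let $\ox\in G$. For each $k$ there is $j$ with $k_j=k$ and $|\ox-\overline z_j|<r:=\rho_j/k^2$. The ball $B=B((\ox,4j),r)$ lies in $B(z_j,2r)$, so $\sigma\ge k/(3r)$ on $B$. Thus $r^{1-d}\sigma(B)\gtrsim k$. Since $j\to\infty$ as $k\to\infty$, we get $\ox\in Z_w$.

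Now let $\ox\notin U_m$ for some $m$, and let $x=(\ox,t)$ and $r\le1$. Choose $j$ so that $\sigma=\sigma_j$ on $B(x,1)$. If $k_j<m$, then $\sigma_j\le1+m|\cdot-z_j|^{-1}$, whence $\sigma(B(x,r))\lesssim mr^{d-1}$. If $k_j\ge m$, then $|x-z_j|\ge\rho_j$, whence
\[
\sigma(B(x,r))\lesssim r^d+\rho_j^{1/2}r^d(r+\rho_j)^{-3/2}\lesssim r^{d-1}.
\]
So $\ox\notin Z_w$.
\end{proof}

In the second example, a doubling weight is said to support a $1$-Poincar\'e inequality if there are $C,\lambda\ge1$ such that
\[
\inf_{c\in\R}\int_{B(x,r)}|v-c|\,w\,dz\le Cr\int_{B(x,\lambda r)}|\nabla v|\,w\,dz
\]
for all balls and all locally Lipschitz $v$.

\begin{example}\label{ex:PI}
Let $1<p<\infty$. There is a doubling weight $w$, locally bounded away from $0$ and $\infty$, which supports a $1$-Poincar\'e inequality and has the following properties.
\begin{enumerate}
\item All balls satisfy $w(B(x,r))\gtrsim r^{p+d-1}$. In particular, \eqref{eq:large} holds, and \eqref{eq:small} holds for every $\ox$.
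\item Some locally Lipschitz $u\in\W$ satisfies $\limsup_{t\to\infty}u(\ox,t)=\infty$ for all $\ox\in[0,1]^{d-1}$.
\end{enumerate}
\end{example}

\begin{proof}
The weight will be small near finer and finer approximations of a Cantor set that projects onto $[0,1]^{d-1}$.

\emph{Construction.} Let $M=2^d$. For $j\in\{0,\dots,M-1\}^{d-1}$ put $\chi(j)=\sum_{i=1}^{d-1}2^i(j_i\bmod2)$. The closed cubes $(j,\chi(j))+[0,1]^d$ lie in $[0,M]^d$, and their projections cover $[0,M]^{d-1}$. They are pairwise disjoint, since $j\ne j'$ implies $|\chi(j)-\chi(j')|\ge2$ or $\max_i|j_i-j_i'|\ge2$.

Let $\cP$ consist of the cubes $[0,M^m]^d$, $m\ge0$, and their descendants, where the children of $P=z+[0,\ell]^d$ are defined as follows.
\begin{itemize}
\item If $\ell>1$, they are $z+[0,\ell/M]^d$ and its translate by $(2\ell/M)e_d$. This rule produces infinitely many unit cubes $P_k=[0,1]^{d-1}\times[n_k,n_k+1]$, $k\ge1$, with $n_k\to\infty$.
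\item If $P\subset P_k$ and $\ell>M^{-2^k}$, they are the $M^{d-1}$ cubes $z+\frac\ell M\big((j,\chi(j))+[0,1]^d\big)$.
\item If $P\subset P_k$ and $\ell=M^{-2^k}$, there are no children.
\end{itemize}
Members of $\cP$ of equal size are disjoint closed cubes from one grid, so their doubles have disjoint interiors. Let $P^*$ be the interior of $\frac32P$. If $P'$ is a child of $P$, then $(P')^*\subset\frac54P$. The sets $P^*$ cover $\R^d$, and we define
\[
\rho(x)=\min\{\ell(P):P\in\cP,\ x\in P^*\},\qquad w=\rho^{p-1}.
\]
This weight is locally bounded away from $0$ and $\infty$.

\emph{Masses of balls.} Let $B=B(x,r)$. Choose a power $\ell$ of $M$ with $\ell\approx r$ and $(1+2\sqrt d\,\ell/r)^d\le4/3$. The set $\{\rho\le\ell\}$ is the union of the $P^*$ with $\ell(P)=\ell$. If such a $P^*$ meets $B$, then $2P\subset B(x,r+2\sqrt d\,\ell)$. Hence
\[
|B\cap\{\rho\le\ell\}|\le(\tfrac34)^d\cdot\tfrac43|B|\le\tfrac34|B|,
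\]
which proves (1).

Next, let $P'$ be a smallest cube in $\cP$ such that $\ell(P')\ge4r$ and $(P')^*$ meets $B$. Let $P$ be its parent. Then $B$ meets $\frac54P$ and $2r\le\ell(P)/8$, so $B\subset P^*$. If $\ell(P')\ge4Mr$, minimality gives $\ell(P')\le\rho\le M\ell(P')$ on $B$. Thus every ball satisfies one of the following:
\begin{itemize}
\item[(a)] $w$ is comparable to a constant on $B$;
\item[(b)] $B\subset P^*$ for some $P\in\cP$ with $\ell(P)\approx r$.
\end{itemize}
In case (b) we have $w(B)\lesssim r^{p+d-1}$. Together with (1), this shows that $w(B)\lesssim w(B(x,r/2))$ in both cases. So $w$ is doubling.

\emph{The Poincar\'e inequality.} In case (a) it follows from \eqref{eq:poincare}. For case (b), let $U_P$ be $P^*$ with the cubes $\frac54P'$ removed, where $P'$ runs over the children of $P$. Up to similarity there are only three such sets, and each is a bounded connected Lipschitz domain. Hence \eqref{eq:poincare} holds for $E=U_P$ with a uniform constant. On $U_P$ we have $\rho\in\{\ell(P),\ell(P)/M\}$, so each point lies in at most two of the sets $U_P$. If $\hat P$ is the parent of $P$, then $U_P\cap U_{\hat P}\supset P^*\setminus\frac54P$, and therefore
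\[
|v_{U_P}-v_{U_{\hat P}}|\lesssim\ell(P)^{1-d}\int_{U_P\cup U_{\hat P}}|\nabla v|\,dx .
\]
Fix $R\in\cP$. A point $x\in R^*$ lies in $U_P$, where $P$ is the smallest cube with $x\in P^*$. Telescoping along the ancestors of this cube up to $R$, and using $w\le\ell(P)^{p-1}$ on $P^*$, we get
\begin{align*}
\int_{R^*}|v-v_{U_R}|\,w\,dx
&\le\sum_{P\subset R}\int_{U_P}|v-v_{U_P}|\,w\,dx+\sum_{P\subsetneq R}w(P^*)\,|v_{U_P}-v_{U_{\hat P}}|\\
&\lesssim\sum_{P\subset R}\ell(P)^p\int_{U_P}|\nabla v|\,dx
\lesssim\ell(R)\int_{R^*}|\nabla v|\,w\,dx .
\end{align*}
This settles case (b).

\emph{The function.} Let $\zeta_P$ be an $8/\ell(P)$-Lipschitz function with values in $[0,1]$ that equals $1$ on $\frac54P$ and vanishes outside $P^*$. The sets $P^*\setminus\frac54P$ are pairwise disjoint, and $\int|\nabla\zeta_P|^pw\,dx\lesssim\ell(P)^{d-1}$. Define the locally finite sum
\[
u=\sum_{k\ge1}k2^{-k}\sum_{P\subsetneq P_k}\zeta_P .
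\]
There are $2^k$ generations below $P_k$, and $\sum\ell(P)^{d-1}=1$ in each of them. Hence
\[
\int_{\R^d}|\nabla u|^pw\,dx\lesssim\sum_{k\ge1}k^p2^{k(1-p)}<\infty .
\]
Finally, $u=k$ on the cubes of the last generation in $P_k$, and their projections cover $[0,1]^{d-1}$. This proves (2).
\end{proof}

\section{Vertical Limits}\label{sec:vertical}

\subsection{General Muckenhoupt weights}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\psi\equiv1$, so that $V(\ox,t)=\cV((\ox,t),1)$. We claim that
\begin{equation}\label{eq:Z}
Z_w=\big\{\ox\in\R^{d-1}:\limsup_{t\to\infty}V(\ox,t)=\infty\big\}.
\end{equation}
If $w$ is parabolic, then \eqref{eq:large} fails by \eqref{eq:shift}, and the last term in the definition of $\cV$ tends to infinity with $t$. So both sides of \eqref{eq:Z} equal $\R^{d-1}$.

Let $w$ be hyperbolic. By \eqref{eq:shift}, the function $t\mapsto\cR(te_d,1)$ is bounded on bounded intervals, and $\cR((\ox,t),1)\approx_{\ox}\cR(te_d,1)$. Hence, for each $\ox$, we have $\limsup_{t\to\infty}\cR((\ox,t),1)<\infty$ exactly when \eqref{eq:large} holds. By \eqref{eq:S}, we have $\limsup_{t\to\infty}\cS((\ox,t),1)<\infty$ exactly when \eqref{eq:small} holds. This proves \eqref{eq:Z}.

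The two final assertions of the theorem are now the two parts of Theorem \ref{thm:rate}, with $\varphi\equiv1$. Statement (3) says that $Z_w$ is a null set, so these assertions give $(3)\Rightarrow(1)$ and $(2)\Rightarrow(3)$. Clearly (1) implies (2).
\end{proof}

\subsection{Product, radial and power weights}

\begin{proof}[Proof of Corollary \ref{cor:special}]
By Theorem \ref{thm:main}, \eqref{eq:shift} and \eqref{eq:S}, it suffices to show that, for a.e.\ $\ox$,
\begin{equation}\label{eq:SR}
\cS(x,1)\lesssim_{\ox,w}\cR(x,1)\qquad\text{for all }x=(\ox,t)\text{ with }t\ge2 .
\end{equation}
Let $0<r\le1$.

(1) By \eqref{eq:lowermass}, $w(B(x,r))\gtrsim r^{p+d-1}w(B(x,1))$. Thus $\cS(x,1)\lesssim a(x,1)\le\cR(x,1)$.

(2) Let $\ox$ be a Lebesgue point of $w_1$ with $w_1(\ox)>0$. Then $w_1(B(\ox,r/2))\gtrsim_{\ox,w}r^{d-1}w_1(B(\ox,1))$. By \eqref{eq:lowermass} with $n=1$, also $w_2(B(t,r/2))\gtrsim_wr^pw_2(B(t,1))$. Multiplying gives $w(B(x,r))\gtrsim_{\ox,w}r^{p+d-1}w(B(x,1))$, and we conclude as in (1).

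(3) The case $p=1$ is covered by (1), so let $p>1$. Consider a sphere centered at the origin that meets $B(x,r)$. Its radius is at least one, because $|x|\ge2$. Its intersection with $B(x,r)$ has area $\lesssim r^{d-1}$, and its intersection with $B(x,2)$ has area $\gtrsim1$. Since $\sigma$ is radial, polar coordinates give $\sigma(B(x,r))\lesssim r^{d-1}\sigma(B(x,2))$. Thus $\cS^*(x,1)\lesssim a^*(x,2)$ by \eqref{eq:S}, and \eqref{eq:SR} follows from \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Remark \ref{rmk:power}]
The weight $|x|^\alpha$ belongs to $\A_p(\R^d)$, and $a(x,r)\approx_\alpha r^{1-d/p}(r+|x|)^{-\alpha/p}$. Since $p<d$ and $\alpha>p-d$, the weight is hyperbolic, and
\[
\cR(x,\ell)\approx_\alpha\ell^{1-d/p}|x|^{-\alpha/p}\qquad\text{for }\ell\le|x| .
\]
The same estimate holds for $\cS(x,\ell)$, because $\delta^{(d-1)/p}\delta^{1-d/p}=\delta^{1/p'}\le1$. For $\psi(t)=t^\beta$ we have $|\gamma_y(t)|\approx_yt$. Hence $V(y,t)\approx_{\alpha,y}t^{-(\alpha+\beta(d-p))/p}$, and Theorem \ref{thm:rate} applies.
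\end{proof}

\begin{thebibliography}{BMOPR26}

\bibitem[AFP00]{AFP}
L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem[AKM25]{AKM}
A.~Agarwal, P.~Koskela and K.~Mohanta, \emph{Limits at infinity for functions in fractional Sobolev spaces}, arXiv:2501.03790.

\bibitem[AV25]{AV}
A.~Agarwal and A.~V.~V\"ah\"akangas, \emph{Limits at infinity for Haj{\l}asz--Sobolev functions in metric spaces}, arXiv:2506.05037.

\bibitem[BMOPR26]{BMOPR}
S.~Bortz, K.~Moen, A.~Olivo, C.~P\'erez and E.~Rela, \emph{Weighted Sobolev inequalities via the Meyers--Ziemer framework: measures, isoperimetric inequalities, and endpoint estimates}, arXiv:2603.05382.

\bibitem[EKN22]{EKN}
S.~Eriksson-Bique, P.~Koskela and K.~Nguyen, \emph{On limits at infinity of weighted Sobolev functions}, J. Funct. Anal. \textbf{283} (2022), no.~10, 109672. Statements are numbered as in arXiv:2201.10876v1.

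\bibitem[Fef74]{Fe}
C.~Fefferman, \emph{Convergence on almost every line for functions with gradient in $L^p(\R^n)$}, Ann. Inst. Fourier (Grenoble) \textbf{24} (1974), 159--164.

\bibitem[FPW00]{FPW}
B.~Franchi, C.~P\'erez and R.~L.~Wheeden, \emph{Sharp geometric Poincar\'e inequalities for vector fields and non-doubling measures}, Proc. London Math. Soc. (3) \textbf{80} (2000), 665--689.

\bibitem[Gus60]{Gu}
W.~Gustin, \emph{Boxing inequalities}, J. Math. Mech. \textbf{9} (1960), 229--239.

\bibitem[HKM93]{HKM}
J.~Heinonen, T.~Kilpel\"ainen and O.~Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem[KKN23]{KKN}
J.~Kline, P.~Koskela and K.~Nguyen, \emph{Large-scale behaviour of Sobolev functions in Ahlfors regular metric measure spaces}, arXiv:2310.11718.

\bibitem[KN23]{KN}
P.~Koskela and K.~Nguyen, \emph{Existence and uniqueness of limits at infinity for homogeneous Sobolev functions}, J. Funct. Anal. \textbf{285} (2023), no.~11, 110154.

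\bibitem[Miz77]{Mi}
Y.~Mizuta, \emph{On the radial limits of Riesz potentials at infinity}, Hiroshima Math. J. \textbf{7} (1977), 165--175.

\bibitem[MPW23]{MPW}
K.~Myyryl\"ainen, C.~P\'erez and J.~Weigt, \emph{Weighted fractional Poincar\'e inequalities via isoperimetric inequalities}, arXiv:2304.02681.

\bibitem[MZ77]{MZ}
N.~G.~Meyers and W.~P.~Ziemer, \emph{Integral inequalities of Poincar\'e and Wirtinger type for BV functions}, Amer. J. Math. \textbf{99} (1977), 1345--1360.

\bibitem[Usp61]{Us}
S.~V.~Uspenski\u{\i}, \emph{Imbedding theorems for classes with weights} (Russian), Trudy Mat. Inst. Steklov. \textbf{60} (1961), 282--303.

\end{thebibliography}

\end{document}
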